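\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\gdc}{\operatorname{gdc}}
\newcommand{\bgdc}{\underline{\operatorname{gdc}}}
\newcommand{\abp}{\operatorname{B}}
\newcommand{\babp}{\underline{\operatorname{B}}}

\title{A cubic gap in graded determinantal complexity}
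\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Landsberg, Manivel, and Ressayre showed that a limit of $n\times n$
determinants need not be an $n\times n$ determinant. Sheshadri recently
found limits whose exact representations need $2n-1$ rows, and asked
whether the gap can be superlinear.

We prove a cubic gap for graded representations with rational
coefficients. Graded representations include all matrices of linear
forms and all homogeneous algebraic branching programs. For every prime
$p$, we give a rational form that is a limit of rational $p\times p$
determinants, and whose smallest graded representation over $\Q$ has
exactly
\[
 p^3-p^2+1
\]
rows. No rational form in the orbit of the determinant needs more.

The same argument gives tight bounds over $\C$, even when limits are
allowed. For each fixed $\delta>0$ and $2\le d\le(1-\delta)n$, the
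single degree-$d$ coefficient of the characteristic polynomial of an
$n\times n$ matrix has homogeneous branching program size
$\Theta(dn^2)$. The cubic size of the Mahajan--Vinay program is
therefore optimal for the middle coefficient alone. The trace of $X^d$
has size $\Theta(dn^2)$ for every $d\ge2$.

All the lower bounds follow from B\'ezout's theorem read modulo a
prime. We do not obtain a cubic gap over $\C$ or for ungraded
representations, and we show why this argument alone gives neither.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k$ be a subfield of $\C$. A \emph{determinantal representation}
of a polynomial $f$ over $k$ is an identity $f=\det M$ in which the
entries of $M$ have degree at most one and coefficients in $k$. The
least size of $M$ is the \emph{determinantal complexity} $\dc_k(f)$.
Valiant~\cite{Val} asked how this number grows for the permanent. The
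geometric approach of Mulmuley and Sohoni~\cite{MS} replaces it by
its \emph{border} version, in which $f$ need only be a limit of
determinants of a fixed size. It is not known whether the two
versions are polynomially related.

Landsberg, Manivel, and Ressayre~\cite{LMR} proved that they differ.
Sheshadri~\cite{She} constructed forms of degree $n$ with border
complexity $n$ and exact complexity at least $2n-1$ over $\C$. He asked
for a superlinear gap. He also related the question to the size of a
representation of the determinant whose constant part has corank one.
The branching program of Mahajan and Vinay~\cite{MV} supplies such a
representation of size $O(n^3)$; see Ikenmeyer and
Landsberg~\cite{IL}. This leads to two questions. Can the gap be as
large as $n^3$? When is the cubic size of these programs necessary?

We study both questions for graded representations. A \emph{form} is
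a homogeneous polynomial. An $m\times m$ matrix with entries of degree
at most one is \emph{graded} if there are integers $a_1,\ldots,a_m$ and
$b_1,\ldots,b_m$ such that each nonzero entry $M_{ij}$ is a form of
degree $a_i-b_j$. Such a representation respects the scaling of the
variables. In contrast with the equivariant representations of
Landsberg and Ressayre~\cite{LR}, it need not respect any other
symmetry. Write $\gdc_k(f)$ for the least size of a graded
representation of $f$ over $k$. Write $\bgdc_k(f)$ for the least $m$
such that $f$ is a coefficientwise limit, in the usual topology, of
determinants of $m\times m$ graded matrices over $k$. Then
\[
 \deg f\le\bgdc_k(f)\le\gdc_k(f).
\]

Every matrix of linear forms is graded. Further examples come from
\emph{homogeneous algebraic branching programs} (ABPs). Such a program
for a form $f$ of degree $d\ge2$ is a factorization
\begin{equation}\label{eq:abp}
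 f=L_1L_2\cdots L_d,
\end{equation}
where $L_j$ is a $w_{j-1}\times w_j$ matrix of linear forms and
$w_0=w_d=1$. Its size is $w_1+\cdots+w_{d-1}$. Let $\abp_k(f)$ be the
least size, and let $\babp_k(f)$ be its border version. A program of
size $s$ gives a graded representation of size $s+1$.

Kumar~\cite{Kum} bounded every width $w_j$ from below by half the
codimension of the singular locus of $f$. Gesmundo, Ghosal, Ikenmeyer,
and Lysikov~\cite{GGIL} refined this layer-by-layer approach by
keeping track of the degrees of the factors. These arguments are weak
on the determinant, whose singular locus has codimension four. Chen
and Zhao~\cite{CZ} passed this obstacle with the Chow ring of
$\mathrm{PGL}_n$. They proved that, for $p$ prime, $\det_p$ is not a
sum of fewer than $p$ products of forms of positive degree. Summing
over the layers gives a quadratic bound. Their work is the closest
predecessor of ours, since both arguments rest on an intersection
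class that is nonzero modulo a prime. Superpolynomial bounds for the
permanent have also been announced recently; see the account
in~\cite{Ju}. They are not used here.

\subsection{Our contributions}

The first result determines a gap exactly.

\begin{theorem}\label{thm:gap}
For every prime $p$, there is an explicit form $f_p$ of degree $p$ in
$p^2$ variables, with rational coefficients, such that
\[
 \bgdc_\Q(f_p)=p,\qquad \gdc_\Q(f_p)=p^3-p^2+1.
\]
The form $f_p$ is obtained from $\det_p$ by an invertible linear change
of variables over $\C$. Every rational form with this property has
$\gdc_\Q\le p^3-p^2+1$.
\end{theorem}

The form $f_p$ is the reduced norm of a cyclic division algebra. The
gap is thus arithmetic in origin, and it disappears if irrational
constants are allowed.

The next two results hold over $\C$. For an $n\times n$ matrix $X$ of
variables, define forms $\chi_{n,d}$ by
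\[
 \det(I_n+tX)=\sum_{d=0}^n\chi_{n,d}(X)\,t^d .
\]

\begin{theorem}\label{thm:chi}
Let $2\le d\le n-1$. Then
\[
 \frac12\left\lfloor\frac d2\right\rfloor\binom{n-d+2}{2}
 \le\babp_\C(\chi_{n,d})\le\abp_\Q(\chi_{n,d})\le(d-1)n^2 .
\]
If $n$ is a power of two, then also
\[
 \babp_\C(\chi_{n,d})\ge
 \frac18\left\lfloor\frac d2\right\rfloor n\,(n-d+2).
\]
In all cases $\bgdc_\C(\chi_{n,d})=\babp_\C(\chi_{n,d})+1$.
\end{theorem}

For fixed $\delta>0$ and $d\le(1-\delta)n$, the exact and border sizes
are therefore $\Theta(dn^2)$. In particular, the cubic programs of
Mahajan and Vinay~\cite{MV} and of Ikenmeyer~\cite{Ike} have optimal
order even if only the middle coefficient is required. Along powers
of two, $\chi_{n,n-j}$ needs size $\Omega(jn^2)$ for $1\le j\le n/2$.
The bound is superlinear in the number of variables as soon as $j$
tends to infinity, however slowly.

\begin{theorem}\label{thm:trace}
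For $n\ge5$ and every $d\ge2$,
\[
 \frac12\left\lfloor\frac d2\right\rfloor\binom{n+1}{2}
 \le\babp_\C(\tr X^d)\le\abp_\Q(\tr X^d)\le(d-1)n^2,
\]
and $\bgdc_\C(\tr X^d)=\babp_\C(\tr X^d)+1$.
\end{theorem}

For $d\le n$, the singular-locus method gives only $O(n^2)$ for either
family. Indeed, both singular loci contain the matrices with
$X^{d-1}=0$, a set of codimension at most $n\lceil n/(d-1)\rceil$. The
Hessian method of Mignon and Ressayre~\cite{MR} is limited by the
number of variables, which is also $n^2$.

These theorems fall short of a cubic gap for unrestricted
representations over $\C$. They also do not give a superquadratic
bound for the complex determinant itself.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the argument on the smallest
example. Section~\ref{sec:normal} compares graded matrices with
branching programs, and Section~\ref{sec:lemma} proves the general
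lower bound. Theorem~\ref{thm:gap} is proved in
Section~\ref{sec:norm}. Theorems~\ref{thm:chi} and~\ref{thm:trace}
are proved in Section~\ref{sec:complex}. Section~\ref{sec:limits}
treats ungraded representations and the limits of the method.
Section~\ref{sec:questions} lists the remaining questions.

\section{Proof overview}\label{sec:overview}

For $p=2$, the form in Theorem~\ref{thm:gap} is
\[
 f_2=x_0^2-2x_1^2-3x_2^2+6x_3^2
 =\det\begin{pmatrix}
 x_0+\sqrt2\,x_1&x_2+\sqrt2\,x_3\\
 3(x_2-\sqrt2\,x_3)&x_0-\sqrt2\,x_1
 \end{pmatrix}.
\]
Rational approximations to $\sqrt2$ show that $\bgdc_\Q(f_2)=2$.
Since $2$ is not a square modulo $3$, a nonzero rational value of
$x^2-2y^2$ has even $3$-adic valuation. Hence $f_2$ has no nonzero
rational zero. If $f_2=\sum_{i=1}^wu_iv_i$ with rational linear forms
and $w\le3$, the equations $u_i=0$ would produce such a zero. The one
inner layer of a rational program therefore has width at least four.

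In degree $p$, the $j$th layer of a program writes $f_p$ as
$\sum_{i=1}^{w_j}u_iv_i$ with $\deg u_i=j$. The equations $u_i=0$ are
no longer linear, and they may have no nonzero rational solution.
However, their B\'ezout number is a power of $j$, which is prime to
$p$. If there are fewer equations than variables, they have a nonzero
solution in a field extension of degree prime to $p$. We choose $f_p$
to have no such zero. Each of the $p-1$ layers then has width at least
$p^2$. The same argument shows that every graded representation of
$f_p$ reduces to a program.

For complex programs, take $p=2$ and separate real and imaginary
parts. Each odd layer must have width at least half the dimension of
any real subspace on which the form is definite. This special case is
the Borsuk--Ulam theorem for polynomial maps. On real skew-symmetric
matrices, an even coefficient $\chi_{n,d}$ is a sum of squares of
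Pfaffians, and it is positive whenever the rank is at least $d$. This
gives a definite subspace of dimension $\binom{n-d+2}{2}$. Over a
suitable ordered function field, a rank-metric code gives a larger
one.

\section{Graded matrices and branching programs}\label{sec:normal}

The Schur complement argument below is standard; compare~\cite{CKV}.
The grading ensures that it causes no increase in size.

\begin{lemma}\label{lem:normal}
Let $f$ be a nonzero form of degree $d\ge2$ over $k$. Then
$\gdc_k(f)\le\abp_k(f)+1$. Conversely, let $f=\det M$ be a graded
representation of size $m$ over $k$, and let $c$ be the corank of
$M(0)$.
\begin{enumerate}
\item We have $1\le c\le d$, and $f=\det T$ for a $c\times c$
matrix $T$ over $k$ whose entries vanish at the origin. Each nonzero
$T_{ij}$ is a form of degree $a_i-b_j$, for suitable integers $a_i,b_j$.
\item If $c=1$, then $\abp_k(f)\le m-1$.
\end{enumerate}
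\end{lemma}

\begin{proof}
Given~\eqref{eq:abp}, form the block matrix
\[
 \begin{pmatrix}
 0&L_1&&\\
 &I_{w_1}&\ddots&\\
 &&\ddots&L_{d-1}\\
 L_d&&&I_{w_{d-1}}
 \end{pmatrix}.
\]
Its determinant is $(-1)^{d-1}f$, and the sign can be absorbed in a
row. Give its block rows the degrees $d,d-1,\ldots,1$ and its block
columns the degrees $0,d-1,\ldots,1$. The matrix is then graded.

For the converse, a nonzero constant entry of $M$ joins a row and a
column of equal degree. Constant operations among rows of equal
degree, or among columns of equal degree, preserve the grading. After
such operations and a reordering,
\[
 M=\begin{pmatrix}A&B\\C&I_{m-c}-D\end{pmatrix},
\]
where $A,B,C,D$ are matrices of linear forms. The determinant has
changed by a nonzero scalar. Each of the last $m-c$ indices satisfies
$a_i=b_i$; call this integer its level. An entry $D_{ij}$ can be
nonzero only if the level of $i$ exceeds that of $j$ by one. Thus $D$
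is nilpotent, $\det(I-D)=1$, and
\[
 \det M=\det T,\qquad T=A-\sum_{i\ge0}BD^iC .
\]
Every term of $T_{ij}$ has degree $a_i-b_j$, and none is constant.
Absorb the scalar in one row of $T$. Since $f(0)=0$, we have $c\ge1$.
Since $\det T$ vanishes to order at least $c$, we have $c\le d$.

Suppose $c=1$, and shift all degrees so that $b_1=0$. Up to a scalar,
$f=BD^{d-2}C$. The vector $D^{j-1}C$ is supported on the indices of
level $j$. Restricting the successive factors to levels
$1,\ldots,d-1$ gives a program of size at most $m-1$.
\end{proof}

The next statement adapts von zur Gathen's regularity
argument~\cite{vzG} to limits of graded matrices.

\begin{lemma}\label{lem:border-normal}
Let $f$ be a complex form of degree $d\ge2$. If the zero set of its
gradient has codimension at least five, then
$\bgdc_\C(f)=\babp_\C(f)+1$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from Lemma~\ref{lem:normal}. Conversely,
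let $f_\nu=\det M_\nu$ converge to $f$, with $M_\nu$ graded of size
$m$. The determinant of a graded matrix is a form, so $f_\nu$ has
degree $d$ for large $\nu$.

Choose a five-dimensional linear subspace $E$ on which the gradient of
$f$ vanishes only at zero. Compactness of the unit sphere of $E$ gives
the same property for $f_\nu$ when $\nu$ is large. Suppose $M_\nu(0)$
has corank $c\ge2$, and take $T$ from Lemma~\ref{lem:normal}. The
$(c-1)$-minors of $T$ vanish at the origin. Their common zero set in
$E$ has codimension at most four~\cite{EN}, so it contains a nonzero
point. The gradient of $f_\nu=\det T$ vanishes there, a contradiction.
Hence $c=1$ and $\abp_\C(f_\nu)\le m-1$ for large $\nu$.
\end{proof}

\section{A lower bound from anisotropic subspaces}\label{sec:lemma}

All fields in this section have characteristic zero, and $p$ is a
prime. A \emph{prime-to-$p$ zero} of a system of forms over $K$ is a
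nonzero common zero over a finite extension of $K$ whose degree is
not divisible by $p$. A form with no such zero is
\emph{$p$-anisotropic}.

\subsection{Two classical lemmas}

The following facts are known; see~\cite[Chapter~13]{Ful}
and~\cite[Chapter~4]{Pfi}. We include their short proofs.

\begin{lemma}\label{lem:specialize}
If forms with coefficients in $K[[t]]$ have a prime-to-$p$ zero over
$K((t))$, then their reductions modulo $t$ have a prime-to-$p$ zero
over $K$.
\end{lemma}

\begin{proof}
Let the zero be defined over an extension $E$ of $K((t))$ of degree
prime to $p$. The $t$-adic valuation extends uniquely to $E$. If $K'$
is the residue field and $e$ is the ramification index, then
$[E:K((t))]=e\,[K':K]$. Scale the zero so that all its coordinates are
integral and one is a unit. Its reduction is a nonzero common zero
over $K'$.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $g_1,\ldots,g_w$ be forms over $K$ in $N>w$ variables, of degrees
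$d_1,\ldots,d_w$ not divisible by $p$. Then they have a prime-to-$p$
zero. Zero forms are allowed.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Otherwise, append zero forms of degree one
until $w=N-1$, and put
\[
 G_i=g_i+t\,x_i^{d_i}\qquad(1\le i\le N-1).
\]
The resultant of the restrictions of the $G_i$ to $x_N=0$ is a
polynomial in $t$. Its leading coefficient is the resultant of the
monomials $x_i^{d_i}$, which is one. The scheme defined by the $G_i$
in $\mathbb P^{N-1}$ over $K((t))$ therefore misses a hyperplane, and
so it is finite. B\'ezout's theorem gives
\[
 \sum_P m_P\,[\kappa(P):K((t))]=d_1\cdots d_{N-1},
\]
where $P$ runs over its points, $m_P$ is the local length, and
$\kappa(P)$ is the residue field. The right side is prime to $p$, so
one of the residue degrees is prime to $p$. Apply
Lemma~\ref{lem:specialize}.
\end{proof}

\subsection{The layer bound}

Let $f$ be a form in $r$ variables over $k$. An \emph{anisotropic
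subspace for $(f,p)$} consists of a field $K\supseteq k$ and a linear
subspace $V\subseteq K^r$ such that $f|_V$ is $p$-anisotropic over
$K$. The field $K$ may be transcendental over $k$.

\begin{theorem}[Layer bound]\label{thm:layer}
Suppose $(f,p)$ has an anisotropic subspace of dimension $N$. Let $g$
be a form of the same degree as $f$, possibly zero, with coefficients
in $k[[\eps]]$. If
\[
 f+\eps g=\sum_{i=1}^w u_iv_i
\]
for forms $u_i,v_i$ over $k((\eps))$ with $p\nmid\deg u_i$, then
$w\ge N$.
\end{theorem}

\begin{proof}
Restrict the identity to $V$, using a basis of $V$ over $K$. If $w<N$,
Lemma~\ref{lem:bezout} gives a prime-to-$p$ zero of the restricted
$u_i$ over $K((\eps))$. It is a zero of $(f+\eps g)|_V$, whose
coefficients lie in $K[[\eps]]$. By Lemma~\ref{lem:specialize},
$f|_V$ has a prime-to-$p$ zero over $K$. This contradicts the choice
of $V$.
\end{proof}

\begin{corollary}\label{cor:prime}
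Let $f$ be a $p$-anisotropic form of degree $p$ in $N>p$ variables
over $k$. Then
\[
 \gdc_k(f)\ge(p-1)N+1.
\]
\end{corollary}

\begin{proof}
Take a graded representation of size $m$, with $c$ and $T$ as in
Lemma~\ref{lem:normal}. Suppose $c\ge2$. Expansion along a row of $T$
writes $f$ as a sum of at most $c\le p$ products of an entry and its
cofactor. In each nonzero product, both factors are forms of positive
degree, and their degrees add to $p$. Theorem~\ref{thm:layer} gives
$N\le p$, a contradiction.

Thus $c=1$, and $f$ has a program~\eqref{eq:abp} of size at most
$m-1$. For $1\le j\le p-1$, the factorization
$f=(L_1\cdots L_j)(L_{j+1}\cdots L_p)$ is a sum of $w_j$ products
whose first factors have degree $j$. Hence $w_j\ge N$ for each $j$.
\end{proof}

\begin{corollary}\label{cor:real}
Let $f$ be a real form of degree $d\ge2$, and put
$h=\lfloor d/2\rfloor$. Set $f'=f$ if $d$ is even. If $d$ is odd, let
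$f'=\partial f$ be a derivative in a constant real direction. If
$(f',2)$ has an anisotropic subspace of dimension $N$ over a field
containing $\R$, then
\[
 \babp_\C(f)\ge hN/2.
\]
\end{corollary}

\begin{proof}
Pass to a subsequence of approximating programs with fixed widths
$w_j$. Then $f$ lies in the closure of the image of the polynomial map
$(L_1,\ldots,L_d)\mapsto L_1\cdots L_d$. Every point in the closure of
the image of a complex polynomial map is the limit of the image of a
formal Laurent arc~\cite[Section~20.6]{BCS}. Thus
\[
 f+\eps g=L_1\cdots L_d
\]
with the $L_j$ over $\C((\eps))$ and $g$ over $\C[[\eps]]$. Put
$u_j=L_1\cdots L_j$ and $v_j=L_{j+1}\cdots L_d$.

If $d$ is even, use $f+\eps g=u_jv_j$ for $j=1,3,\ldots,d-1$. Taking
real parts of all coefficients turns its $w_j$ products into at most
$2w_j$ products over $\R((\eps))$, with first factors of degree $j$.
Theorem~\ref{thm:layer} gives $2w_j\ge N$.

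If $d$ is odd, differentiate $u_{j+1}v_{j+1}$ to obtain
\[
 f'+\eps\,\partial g
 =(\partial u_{j+1})\,v_{j+1}+u_j\,(L_{j+1}\,\partial v_{j+1}).
\]
This is a sum of $w_{j+1}+w_j$ products with first factors of degree
$j$. Hence $2(w_j+w_{j+1})\ge N$ for $j=1,3,\ldots,d-2$. In either
case we have $h$ inequalities on disjoint sets of layers. Their sum is
the assertion.
\end{proof}

\section{Reduced norms and the cubic gap}\label{sec:norm}

\subsection{The construction}

We need a real cyclic extension $L/\Q$ of degree $p$ and a prime
$\ell$ that is inert in $L$. For $p=2$, take $L=\Q(\sqrt2)$ and
$\ell=3$. For odd $p$, take the subfield of degree $p$ in the field of
$p^2$th roots of unity. It is real because it is Galois of odd degree.
Since $(p+1)^{p-1}\not\equiv1\pmod{p^2}$, some prime factor $\ell$ of
$p+1$ satisfies $\ell^{p-1}\not\equiv1\pmod{p^2}$. Its Frobenius
element generates $\operatorname{Gal}(L/\Q)$, so $\ell$ is inert.

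Let $\sigma$ generate the Galois group. For $y\in L$, put
$D(y)=\diag(y,\sigma y,\ldots,\sigma^{p-1}y)$. Let $\Pi$ be the
$p\times p$ matrix with ones on the superdiagonal, the entry $\ell$ in
the lower-left corner, and zeros elsewhere. Then
$\Pi D(y)=D(\sigma y)\Pi$. Choose a rational basis of $L$, and regard
$(y_0,\ldots,y_{p-1})\in L^p$ as a list of $p^2$ variables. Define
\[
 \Phi(y)=\sum_{i=0}^{p-1}D(y_i)\,\Pi^i,\qquad f_p=\det\Phi .
\]
This is the classical reduced norm of the cyclic algebra
$(L,\sigma,\ell)$.

Applying $\sigma$ to the coefficients of $\Phi$ gives
$\Pi\Phi\Pi^{-1}$. Hence $f_p$ has rational coefficients. The $i$th
summand of $\Phi$ occupies the $i$th cyclic diagonal, and the $p$
conjugates identify $L\otimes\R$ with $\R^p$. Thus $\Phi$ is a real
linear isomorphism onto $\Mat_p(\R)$. Approximating its coefficients
by rational numbers gives
\begin{equation}\label{eq:border}
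 \bgdc_\Q(f_p)=p.
\end{equation}

\begin{lemma}\label{lem:anisotropic}
The form $f_p$ is $p$-anisotropic over $\Q$.
\end{lemma}

\begin{proof}
Let $K/\Q$ have degree prime to $p$. Then $K\otimes L$ is a field,
cyclic of degree $p$ over $K$. The local degrees of $K$ above $\ell$
add to $[K:\Q]$. Choose a prime above $\ell$ whose local degree is
prime to $p$. Its ramification index $e$ and its residue degree are
both prime to $p$, so it is inert in $K\otimes L$. We obtain a
$\sigma$-invariant valuation $v$ on $K\otimes L$ with value group $\Z$
and $v(\ell)=e$.

Let $y\in(K\otimes L)^p$ be nonzero. Adjoin $\pi$ with $\pi^p=\ell$,
and extend $v$. Conjugation by $\diag(1,\pi,\ldots,\pi^{p-1})$ changes
$\Pi$ into $\pi$ times a cyclic permutation matrix. After this
conjugation, every entry on the $i$th cyclic diagonal of $\Phi(y)$ has
valuation
\[
 v(y_i)+ie/p .
\]
The finite values among these are distinct modulo $\Z$. One diagonal
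therefore has strictly smaller valuation than all the others. The
product along it is the unique term of least valuation in the
determinant. Hence $f_p(y)\ne0$.
\end{proof}

\subsection{The matching upper bound}

We use the Faddeev--LeVerrier recurrence. Write
$\adj(I_n+tX)=\sum_jP_j(X)t^j$. Multiplying by $I_n+tX$, and separately
differentiating the determinant in $t$, gives
\begin{equation}\label{eq:recurrence}
 P_0=I_n,\qquad \chi_{n,j}=\tfrac1j\tr(XP_{j-1}),\qquad
 P_j=\chi_{n,j}I_n-XP_{j-1}.
\end{equation}
Both $\chi_{n,j}$ and $P_j$ are bilinear in $X$ and $P_{j-1}$. Taking
the entries of $P_j$ as the $j$th layer gives
\begin{equation}\label{eq:upper}
 \abp_\Q(\chi_{n,d})\le(d-1)n^2 .
\end{equation}
The recurrence can be recovered rationally from the polynomial alone.

\begin{proposition}\label{prop:upper}
Let $f=\det\phi$ have rational coefficients, where
$\phi:\C^{n^2}\to\Mat_n(\C)$ is a linear isomorphism and $n\ge2$. Then
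$\abp_\Q(f)\le(n-1)n^2$.
\end{proposition}

\begin{proof}
Choose a rational point $e$ with $f(e)\ne0$, and put
$\psi(x)=\phi(e)^{-1}\phi(x)$. Then $\psi(e)=I_n$ and
$f=f(e)\det\psi$. The formal expansion
\[
 \log\frac{f(e+x)}{f(e)}
 =\sum_{i\ge1}\frac{(-1)^{i-1}}i\tr\bigl(\psi(x)^i\bigr)
\]
shows that every $\tr(\psi(x)^i)$ has rational coefficients. Let
$\beta$ and $\tau$ be the symmetric multilinear forms obtained by
polarizing it for $i=2$ and $i=3$. Define a product by
\[
 \psi(x\circ y)=\tfrac12\bigl(\psi(x)\psi(y)+\psi(y)\psi(x)\bigr).
\]
It satisfies $\beta(x\circ y,z)=\tau(x,y,z)$. Since $\beta$ is
nondegenerate, the product $\circ$ has rational structure constants.

Put $q_j(x)=\psi^{-1}(P_j(\psi(x)))$. The matrix $P_{j-1}(X)$ commutes
with $X$, so~\eqref{eq:recurrence} becomes
\[
 q_0=e,\qquad
 q_j=\tfrac1j\,\beta(x,q_{j-1})\,e-x\circ q_{j-1},\qquad
 f=\tfrac1n f(e)\,\beta(x,q_{n-1}).
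\]
Each step is a rational bilinear map. The coordinates of
$q_1,\ldots,q_{n-1}$ are the layers of the required program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The border complexity is~\eqref{eq:border}.
Lemma~\ref{lem:anisotropic} and Corollary~\ref{cor:prime} give
$\gdc_\Q(f_p)\ge(p-1)p^2+1$. Proposition~\ref{prop:upper} and
Lemma~\ref{lem:normal} give the reverse inequality for every rational
form in the orbit, including $f_p$.
\end{proof}

\section{Characteristic coefficients and traces over $\C$}
\label{sec:complex}

A field is \emph{formally real} if a sum of squares vanishes only when
every term vanishes. Odd-degree extensions of such fields are formally
real, by the theorem of Artin and Schreier. For a skew-symmetric
matrix $X$,
\[
 \chi_{n,2h}(X)=\sum_{|I|=2h}\Pf(X_I)^2,
\]
where $X_I$ is a principal submatrix. Some term is nonzero exactly
when $X$ has rank at least $2h$. A space of skew-symmetric matrices
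over a formally real field is consequently anisotropic for
$(\chi_{n,2h},2)$ if, after every odd-degree extension, all its
nonzero members have rank at least $2h$.

\begin{lemma}\label{lem:spaces}
Let $1\le h\le n/2$. The pair $(\chi_{n,2h},2)$ has an anisotropic
subspace of dimension $\binom{n-2h+2}2$ over $\R$. If $n$ is a power
of two, it has one of dimension $n(n-2h+2)/4$ over a field containing
$\R$.
\end{lemma}

\begin{proof}
The skew-symmetric matrices of rank at most $2h-2$ form a cone of
codimension $\binom{n-2h+2}2$. A general linear subspace of that
dimension meets the cone only at zero. It may be chosen real, because
real points are Zariski dense in the Grassmannian. This proves the
first assertion.

For the second we use Gabidulin's rank-metric codes~\cite{Gab}, over
a cyclic extension. Put $\nu=n/2$ and $L=\R(t_1,\ldots,t_\nu)$. Let
$\sigma$ permute the variables cyclically, and let $K$ be its fixed
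field. Then $K$ is formally real and $[L:K]=\nu$. For
$a=(a_0,\ldots,a_r)\in L^{r+1}$, define a $K$-linear map
\[
 Y_a:L\to L,\qquad Y_a(z)=\sum_{i=0}^ra_i\,\sigma^i(z).
\]

We claim that $\dim_K\ker Y_a\le r$ when $a\ne0$. This is clear if
$r=0$ or if $Y_a$ is injective. Otherwise take $0\ne y\in\ker Y_a$.
The map $z\mapsto Y_a(yz)$ has coefficients $a_i\sigma^i(y)$, whose sum
is zero. It therefore equals $Y_b\circ(\sigma-1)$ for a nonzero
$b\in L^r$. The kernel of $\sigma-1$ is $K$, so induction proves the
claim.

Take $r=\nu-h$. In a basis of $L$ over $K$, the matrices
\[
 \begin{pmatrix}0&Y_a\\-Y_a^T&0\end{pmatrix}
\]
have rank at least $2h$ for $a\ne0$. They form a space of dimension
$\nu(\nu-h+1)=n(n-2h+2)/4$. If $K'/K$ has odd degree, then
$L\otimes_KK'$ is a field, since $\nu$ is a power of two. It is cyclic
over $K'$, and the same proof gives the same rank bound.
\end{proof}

\begin{lemma}\label{lem:singular}
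For $2\le d\le n-1$, the zero set of the gradient of $\chi_{n,d}$ has
codimension at least six.
\end{lemma}

\begin{proof}
The derivative of $\chi_{n,d}$ at $X$ in direction $Y$ is
$\tr(P_{d-1}(X)Y)$. By~\eqref{eq:recurrence}, $P_{d-1}(X)$ is a
combination of $I,X,\ldots,X^{d-1}$ with last coefficient $\pm1$. If
the gradient vanishes, the minimal polynomial of $X$ has degree at
most $d-1\le n-2$.

Let $n_1\ge n_2\ge\cdots$ be the degrees of the invariant factors of
$X$. Its conjugacy class has codimension $\sum_i(2i-1)n_i$. The minimal
polynomial has $n_1$ coefficients and determines the class up to
finitely many choices. The matrices with these degrees therefore have
codimension at least
\[
 \sum_{i\ge2}(2i-1)n_i\ge3(n-n_1)\ge6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Put $h=\lfloor d/2\rfloor$. The derivative of $\chi_{n,d}$ in
direction $I_n$ is $(n-d+1)\chi_{n,d-1}$. In either parity we may
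thus apply Corollary~\ref{cor:real} with $f'$ a nonzero multiple of
$\chi_{n,2h}$. Lemma~\ref{lem:spaces} and the inequality $2h\le d$ give
both lower bounds. The upper bound is~\eqref{eq:upper}. The last
assertion follows from Lemmas~\ref{lem:singular}
and~\ref{lem:border-normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The derivative of $\tr X^d$ in direction $I_n$ is $d\tr X^{d-1}$. For
$h\ge1$, the form $\tr X^{2h}$ is positive on every nonzero real
symmetric matrix. Corollary~\ref{cor:real} applies with
$N=\binom{n+1}2$. For the upper bound, take the entries of $X^j$ as
the $j$th layer. Finally, the gradient vanishes only at nilpotent
matrices, which have codimension $n\ge5$. Apply
Lemma~\ref{lem:border-normal}.
\end{proof}

\section{Ungraded representations and limits of the method}
\label{sec:limits}

\subsection{Bounds without a grading}

An unrestricted ABP is a directed acyclic graph with a source, a sink,
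and edge labels of degree at most one. It computes the sum, over
source--sink paths, of the products of the labels. Its \emph{formal
degree} is the largest number of nonconstant labels on such a path.

\begin{proposition}\label{prop:ungraded}
We have $\dc_\Q(f_p)\ge p^2$. Every rational ABP for $f_p$ of formal
degree at most $p+\Delta$ has at least $(p-1)p^2/(\Delta+1)$ vertices.
\end{proposition}

\begin{proof}
Let $f_p=\det M$ with $M$ of size $m$, and choose a rational $u\ne0$
with $M(0)u=0$. The system $M(x)u=0$ consists of $m$ homogeneous
linear equations, and $f_p$ vanishes on its solutions.
Lemma~\ref{lem:anisotropic} gives $m\ge p^2$.

For the second assertion, discard vertices on no source--sink path.
Let $\lambda(z)$ be the largest number of nonconstant labels on a path
from the source to $z$. Split every label into its constant and
linear parts, expand, and keep the terms of degree $p$. Fix
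$1\le j\le p-1$. Suppose the $j$th linear factor of a term comes from
an edge ending at $z$. Then $j\le\lambda(z)$ and
$\lambda(z)+(p-j)\le p+\Delta$. Grouping terms by $z$ writes $f_p$ as
a sum of products of forms of degrees $j$ and $p-j$, with one product
for each $z$ satisfying $j\le\lambda(z)\le j+\Delta$.
Theorem~\ref{thm:layer} gives at least $p^2$ such vertices. Each vertex
is counted for at most $\Delta+1$ values of $j$.
\end{proof}

\subsection{The grading cannot be removed in general}

A representation is \emph{regular} if its constant part has corank
one. Lemma~\ref{lem:normal} converts a regular graded representation
into a homogeneous program of smaller size. Without the grading, a
polynomial increase can be necessary.

\begin{proposition}\label{prop:separation}
Let $q=x_1^2+\cdots+x_N^2$. Then $q^N$ has a regular complex
representation of size $O(N^{1.62})$, whereas
$\babp_\C(q^N)\ge N^2/2$.
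\end{proposition}

\begin{proof}
The lower bound is Corollary~\ref{cor:real} on $\R^N$. For the upper
bound we modify the representation of quadratic powers in~\cite{She}.
Hrube\v s~\cite{Hru} proved that $q(x)q(y)$ is a sum of
$s=O(N^{1.62})$ squares of complex bilinear forms. Equivalently, there
is an $s\times N$ matrix $Z(x)$ of linear forms with $Z^TZ=qI_N$. Let
$J$ be the nilpotent Jordan block of size $N$. Then
\[
 \det\begin{pmatrix}J&Z^T\\-Z&I_s\end{pmatrix}
 =\det(J+qI_N)=q^N,
\]
and the constant part has corank one.
\end{proof}

\subsection{Limits of complex determinants}

Suppose a form $f$ is a limit of complex determinants of size $m$.
Its zero set contains a complex linear subspace of codimension at most
$m$~\cite[Theorem~1.2]{Ju}. An anisotropic subspace over a field
containing $\C$ therefore has dimension at most $m$. If $f$ is real,
one over a field containing $\R$ has dimension at most $2m$, by taking
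real and imaginary parts of the linear equations. Since $\deg f\le m$,
summing Theorem~\ref{thm:layer} over the layers of a complex program
gives only $O(m^2)$. The form $f_p$ avoids this limit over $\Q$
because none of these linear subspaces is rational.

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:gap} and Proposition~\ref{prop:ungraded} leave the
interval
\[
 p^2\le\dc_\Q(f_p)\le p^3-p^2+1 .
\]
Is the upper end of the right order? Proposition~\ref{prop:separation}
shows that anisotropy alone does not justify summing over layers in an
ungraded representation. It does not exclude an argument that also
uses the primality of the degree.

Over $\C$, the main question is whether $\abp_\C(\det_n)$ is cubic.
Theorem~\ref{thm:chi} gives a cubic bound for the characteristic
coefficients of degree between $\delta n$ and $(1-\delta)n$, and
Theorem~\ref{thm:gap} gives one for a rational form of the
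determinant. For the complex determinant, a proof must overcome the
linear subspaces of codimension $n$ in its zero set.

\begin{thebibliography}{99}\small

\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{CKV} A.~Chatterjee, M.~Kumar, and B.~L. Volk.
Determinants vs.\ algebraic branching programs. In \emph{ITCS}, 2024.

\bibitem{CZ} Q.~Chen and Y.~Zhao.
Lower bounds on the strength of the determinant. arXiv:2607.21015, 2026.

\bibitem{EN} J.~A. Eagon and D.~G. Northcott.
Ideals defined by matrices and a certain complex associated with them.
\emph{Proc. Roy. Soc. London Ser. A} 269 (1962), 188--204.

\bibitem{Ful} W.~Fulton. \emph{Intersection Theory}, second edition.
Springer, 1998.

\bibitem{Gab} E.~M. Gabidulin.
Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission} 21 (1985), 1--12.

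\bibitem{vzG} J.~von zur Gathen. Permanent and determinant.
\emph{Linear Algebra Appl.} 96 (1987), 87--100.

\bibitem{GGIL} F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer, and V.~Lysikov.
Degree-restricted strength decompositions and algebraic branching
programs. arXiv:2205.02149, 2022.

\bibitem{Hru} P.~Hrube\v s.
A subquadratic upper bound on sum-of-squares composition formulas.
In \emph{CCC}, 2024.

\bibitem{Ike} C.~Ikenmeyer.
On the gradient of the coefficient of the characteristic polynomial.
arXiv:2511.04954, 2025.

\bibitem{IL} C.~Ikenmeyer and J.~M. Landsberg.
On the complexity of the permanent in various computational models.
arXiv:1610.00159, 2016.

\bibitem{Ju} J.-H. Ju.
Lower bounds for determinantal complexity via affine linear subspaces
and Hessian rank loci. arXiv:2612.16495, 2026.

\bibitem{Kum} M.~Kumar.
A quadratic lower bound for homogeneous algebraic branching programs.
\emph{Comput. Complexity} 28 (2019), 409--435.

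\bibitem{LMR} J.~M. Landsberg, L.~Manivel, and N.~Ressayre.
Hypersurfaces with degenerate duals and the geometric complexity theory
program. \emph{Comment. Math. Helv.} 88 (2013), 469--484.

\bibitem{LR} J.~M. Landsberg and N.~Ressayre.
Permanent v.\ determinant: an exponential lower bound assuming symmetry
and a potential path towards Valiant's conjecture.
\emph{Differential Geom. Appl.} 55 (2017), 146--166.

\bibitem{MV} M.~Mahajan and V.~Vinay.
Determinant: combinatorics, algorithms, and complexity.
\emph{Chicago J. Theoret. Comput. Sci.} (1997), Article 5.

\bibitem{MR} T.~Mignon and N.~Ressayre.
A quadratic bound for the determinant and permanent problem.
\emph{Int. Math. Res. Not.} (2004), no.~79, 4241--4253.

\bibitem{MS} K.~D. Mulmuley and M.~Sohoni.
Geometric complexity theory I: an approach to the P vs.\ NP and related
problems. \emph{SIAM J. Comput.} 31 (2001), 496--526.

\bibitem{Pfi} A.~Pfister.
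\emph{Quadratic Forms with Applications to Algebraic Geometry and
Topology}. Cambridge University Press, 1995.

\bibitem{She} K.~Sheshadri.
Determinant boundaries and gaps in determinantal complexity.
arXiv:2611.03554, 2026.

\bibitem{Val} L.~G. Valiant. Completeness classes in algebra.
In \emph{STOC}, 1979, 249--261.

\end{thebibliography}
\end{document}
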